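\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsthm,amsmath,amssymb,slashed,hyperref}

\def\p{\partial}
\def\vs{\slashed{v}}
\def\ns{\slashed{\nabla}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{A short construction of characteristic initial data for the three dimensional compressible Euler equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of a theorem of Wang, Yu and Yu on the compressible Euler equations. On a prescribed cone $C_0$, the entropy and the angular velocity can be chosen freely. They determine data for which $C_0$ is characteristic, together with all derivatives of the flow on $C_0$. We differentiate the first order equations along the straight Euclidean normals to the sections of the cone, and each order reduces to one scalar ODE. No acoustical geometry, wave equation or commutator is needed. The argument also shows that the resulting jet solves the Euler equations to infinite order, and it gives the exact condition for this jet to match the Cauchy data at the corner.
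\end{abstract}

\tableofcontents

\section{Introduction to characteristic data for the Euler equations}

An ideal compressible fluid in $\mathbb{R}^3$ has density $\rho>0$, velocity $v$ and entropy $s$. With $B=\p_t+v\cdot\nabla$, the unknown $U=(\rho,v,s)$ obeys
\begin{equation}\label{eq:Euler}
\begin{cases}
B\rho+\rho\,\nabla\cdot v=0,\\
Bv+\rho^{-1}\nabla p=0,\\
Bs=0.
\end{cases}
\end{equation}
The pressure $p=p(\rho,s)$ is a given smooth function with $\p_\rho p>0$, and $c=\sqrt{\p_\rho p}$ is the speed of sound. Dot products are Euclidean, and derivatives act on vectors through their Cartesian components.

\subsection{Characteristic cones for sound waves}

Fix $0<T\leqslant\infty$; if $T=\infty$, read $[0,T]$ as $[0,\infty)$. Put $\Sigma_t=\{t\}\times\mathbb{R}^3$. As in \cite{WYY}, an \emph{initial cone} is a smooth hypersurface $C_0\subset[0,T]\times\mathbb{R}^3$ which meets each $\Sigma_t$ transversally in a smooth $2$-sphere $S_{t,0}$. A vector field on $C_0$ is \emph{horizontal} if it is tangent to these spheres.

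Let $n$ be the outward unit normal of $S_{t,0}$ in $\Sigma_t$ (in \cite{WYY} it is $-\widehat T$). The \emph{angular velocity} is $\vs=v-(v\cdot n)n$. The \emph{speed} of $C_0$ is the function $V$ for which $\p_t+Vn\cdot\nabla$ is tangent to $C_0$. Thus $(-V,n)$ is conormal to $C_0$, and $C_0$ is characteristic for sound waves when $(v\cdot n-V)^2=c^2$. We always mean the outgoing branch,
\begin{equation}\label{eq:char}
v\cdot n+c=V\qquad\text{on }C_0 .
\end{equation}

\subsection{The problem and the result}

The cone $C_0$ is given, and so are Cauchy data $\mathring U=(\mathring\rho,\mathring v,\mathring s)$, smooth on the closed region of $\Sigma_0$ bounded by $S_{0,0}$. One asks for all data on $C_0$ that satisfy \eqref{eq:char} and are consistent with \eqref{eq:Euler}. The answer is due to Wang, Yu and Yu \cite{WYY}.

\begin{theorem}[Rough version]\label{thm:rough}
Prescribe $s$ and $\vs$ smoothly on $C_0$. As long as two scalar nonlinear ODEs can be solved, these extend to smooth data $(\rho,v,s)$ for which $C_0$ is characteristic, and they determine every derivative of $(\rho,v,s)$ on $C_0$.
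\end{theorem}

The precise version is Theorem \ref{thm:main}. It contains the main theorem \cite[Theorem 2.8]{WYY}, under the same standing assumptions on the two ODEs.

\subsection{Motivations}

Characteristic data are useful because their constraints can be solved by integration along rays. Christodoulou used this to construct data that form trapped surfaces \cite{C09}. For fluids, characteristic data enter the construction of Cauchy horizons by Abbrescia and Speck \cite{AS}. In such problems one also needs the transversal derivatives on the cone, so a simple way to compute them is desirable.

In \cite{WYY} these derivatives are taken along the normals to a foliation by sound cones. That foliation depends on the unknown flow, so its jets have to be found together with those of the fluid. This requires the structure equations of the acoustical metric, a wave equation for $\rho$, a separate computation of $\triangle s$, and inductions on commutators.

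We use coordinates that are fixed by $C_0$ and $\vs$ before any equation is solved. The coordinate fields commute and the fluid is the only unknown. All orders are then handled by one application of the Leibniz rule, Lemma \ref{lem:key}. Since that lemma is an equivalence, it proves the existence of the jet as well as its uniqueness.

\subsection{A short account of earlier works}

Lisibach \cite{Lis} treated barotropic flow in spherical symmetry. The problem without symmetry, the choice of $(s,\vs)$ as free data, and the reduction of the constraint to one ODE come from \cite{WYY}. Our equation \eqref{eq:ODE0} is their equation for a Riemann invariant, written in terms of $\rho$. A local existence theorem of Speck and Yu for two intersecting cones is also reported in \cite{WYY}.

The principle behind our higher order step is classical. On a characteristic hypersurface one combination of the equations is tangential, and differentiating it gives transport equations along the rays; see Courant--Hilbert \cite[Chapter VI]{CH}. The Riccati equation for the first derivative is familiar from the work of Thomas \cite{Th} and Varley--Cumberbatch \cite{VC} on weak discontinuities. Computing all transversal derivatives and extending them to an approximate solution is the first step of Rendall's method \cite{Ren}; see also \cite{CCW}. For two dimensional isentropic flow, normal jets along a characteristic hypersurface are computed inductively in the constructions of rarefaction waves by Luo--Yu \cite{LY} and Jia--Luo \cite{JL1}. In \cite{JL2}, Jia and Luo also work with the first order system in place of acoustical wave equations. The contribution of the present paper is a choice of coordinates and equations in which the classical principle gives the whole theorem of \cite{WYY} directly.

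No result of these works is used below. Besides basic ODE theory and tubular neighborhoods, we need only \emph{Borel's lemma}: for any smooth functions $\phi_0,\phi_1,\dots$ on a manifold $M$, possibly with boundary, there is a smooth $\phi$ on $M\times\mathbb{R}_z$ with $\p_z^k\phi|_{z=0}=\phi_k$ for all $k$. This is \cite[Theorem 1.2.6]{Hor} combined with a partition of unity.

\subsection{The case of spherical symmetry}

The method is already visible for barotropic flow with radial velocity $v$. With $D=\p_t+(v+c)\p_r$, the Euler equations are equivalent to
\[
c\,\p_rv=Dv+\rho^{-1}\p_rp,\qquad Dp+\rho c\,Dv+\frac{2\rho c^2v}{r}=0 .
\]
The cone $r=R(t)$ is characteristic when $v=R'-c$ on it. Then $D$ is tangent to the cone, and the second equation is an ODE for $\rho$. Applying $\p_r^{k-1}$ to the first equation gives $\p_r^kv=(c/\rho)\p_r^k\rho$ on the cone, up to terms with fewer transversal derivatives. Applying $\p_r^k$ to the second then gives an ODE for $\p_r^k\rho$.

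Without symmetry, $2v/r$ becomes a tangential divergence, which could turn these ODEs into PDEs. It does not, because the undetermined part of the velocity is normal to the spheres at every order; see \eqref{eq:div}.

\section{Euclidean geometry of the cone and the precise statement}

From now on we fix the free data: a smooth function $f$ and a smooth horizontal vector field $X$ on $C_0$. They will be the values of $s$ and $\vs$.

\subsection{The normal coordinate system}

The field $\p_t+(X+Vn)\cdot\nabla$ is tangent to $C_0$. The spheres are compact, so its integral curves $t\mapsto(t,y(t,\vartheta))$, issued from the points $\vartheta\in S_{0,0}$, identify $C_0$ with $[0,T]\times S_{0,0}$. We define coordinates $(t,\vartheta,z)$ on a tubular neighborhood of $C_0=\{z=0\}$ by
\[
x=y(t,\vartheta)+z\,n(t,\vartheta),
\]
and we extend $n,V,X$ to be independent of $z$. Let $L$ be the derivative in $t$ at fixed $(\vartheta,z)$; the symbol $\p_t$ keeps its Cartesian meaning. Then
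\begin{equation}\label{eq:L}
L=\p_t+(X+Vn+zLn)\cdot\nabla,\qquad \p_z=n\cdot\nabla,\qquad [L,\p_z]=0 .
\end{equation}
Let $\vartheta^1,\vartheta^2$ be local coordinates on $S_{0,0}$. Since $|n|=1$, we have $n\cdot\p x/\p\vartheta^A=0$, and hence $\nabla z=n$. Therefore
\[
\nabla=n\,\p_z+\ns,\qquad \ns=\sum_{A=1,2}(\nabla\vartheta^A)\frac{\p}{\p\vartheta^A}.
\]
Put $H=\ns\cdot n$. Since $n\cdot\nabla\vartheta^A=\p_z\vartheta^A=0$, every function $a$ satisfies
\begin{equation}\label{eq:div}
\ns\cdot(a\,n)=Ha ,
\end{equation}
with no derivative of $a$ on the right. All these objects depend only on $C_0$ and $X$.

For a scalar or vector valued function $\phi$ near $C_0$ we write
\[
\phi_k=\p_z^k\phi\big|_{z=0},\qquad k\geqslant0 .
\]
In formulas on $C_0$ we often omit the subscript $0$. Every derivative of $\phi$ on $C_0$ is computed from the $\phi_k$ by differentiating along $C_0$.

\subsection{The Euler equations in characteristic form}

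For any smooth $U=(\rho,v,s)$ near $C_0$ with $\rho>0$, let $D=B+c\,\p_z$. By \eqref{eq:L},
\begin{equation}\label{eq:D}
D=L+W\cdot\nabla,\qquad W=v+cn-X-Vn-zLn .
\end{equation}
Define
\begin{equation}\label{eq:E}
\begin{cases}
E^s=Ds-c\,\p_zs,\\
E^v=Dv-c\,\p_zv+\rho^{-1}\nabla p,\\
E^p=Dp+\rho c\,n\cdot Dv+\rho c^2\,\ns\cdot v .
\end{cases}
\end{equation}
We call $U$ a \emph{formal solution} if the left sides of \eqref{eq:Euler} vanish to infinite order on $C_0$. In particular, a true solution on one side of $C_0$, smooth up to $C_0$, extends to a formal solution.

\begin{lemma}\label{lem:form}
$U$ is a formal solution if and only if $E^s_k$, $E^v_k$ and $E^p_k$ vanish for all $k\geqslant0$.
\end{lemma}

\begin{proof}
We have $E^s=Bs$ and $E^v=Bv+\rho^{-1}\nabla p$. From $Bp=c^2B\rho+(\p_sp)Bs$ and $\nabla\cdot v=n\cdot\p_zv+\ns\cdot v$ we get
\[
E^p=c^2\,(B\rho+\rho\,\nabla\cdot v)+\rho c\,n\cdot E^v+(\p_sp)\,E^s .
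\]
So $(E^p,E^v,E^s)$ is obtained from the left sides of \eqref{eq:Euler} by a smooth invertible matrix.
\end{proof}

\subsection{The precise form of the result}

\subsubsection{Determine $\rho$, $v$ and $s$ on $C_0$}\label{sec:zero}

By \eqref{eq:D}, $W_0=(\vs-X)+(v\cdot n+c-V)n$. Thus $W_0=0$ says exactly that $C_0$ is characteristic and $\vs=X$. Together with $s=f$, this means
\begin{equation}\label{eq:alg0}
s=f,\qquad v=X+\big(V-c(\rho,f)\big)n\qquad\text{on }C_0 .
\end{equation}
In this case $D=L$ on $C_0$, so the equation $E^p_0=0$ involves only the values of $U$ on $C_0$:
\begin{equation}\label{eq:constraint}
Lp+\rho c\,n\cdot Lv+\rho c^2\,\ns\cdot v=0 .
\end{equation}
This is the \emph{constraint equation}. From \eqref{eq:alg0}, $n\cdot Ln=0$ and \eqref{eq:div} we have
\[
n\cdot Lv=n\cdot LX+LV-Lc,\qquad \ns\cdot v=\ns\cdot X+(V-c)H .
\]
Hence the constraint becomes
\begin{equation}\label{eq:ODE0}
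\begin{split}
c\,(c-\rho\,\p_\rho c)\,L\rho&+(\p_sp-\rho c\,\p_sc)\,Lf+\rho c\,(n\cdot LX+LV)\\
&+\rho c^2\big(\ns\cdot X+(V-c)H\big)=0,
\end{split}
\end{equation}
where $p$, $c$ and their partial derivatives are evaluated at $(\rho,f)$. Wherever $c\neq\rho\,\p_\rho c$, this is a regular ODE for $\rho$ in the variable $t$, with $\vartheta$ as a parameter.

\subsubsection{The main theorem}

We make two standing assumptions. The second concerns the ODE for $\rho_1$ obtained by eliminating $s_1$ and $v_1$ from $E^s_0=0$, $E^v_0=0$ and $E^p_1=0$. It is the Riccati equation \eqref{eq:ODEk} below, with $k=1$.
\begin{itemize}
\item[(A0)] Equation \eqref{eq:ODE0}, with $\rho=\mathring\rho$ on $S_{0,0}$, has a solution for $t\in[0,T]$ along which $\rho>0$ and $c\neq\rho\,\p_\rho c$.
\item[(A1)] The Riccati equation, with $\rho_1=\p_z\mathring\rho$ on $S_{0,0}$, has a solution for $t\in[0,T]$.
\end{itemize}
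If the Cauchy data satisfy $c\neq\rho\,\p_\rho c$ on $S_{0,0}$, then both hold for small $T$, by compactness of $S_{0,0}$. For a polytropic gas $c-\rho\,\p_\rho c=\frac{3-\gamma}{2}c$, so this covers every $\gamma\neq3$.

The Euler equations prescribe all time derivatives at $t=0$ in terms of the Cauchy data. By Borel's lemma we may therefore regard $\mathring U$ as a smooth function on a spacetime neighborhood of $S_{0,0}$ which solves \eqref{eq:Euler} to infinite order on $S_{0,0}$. Its Taylor series on $S_{0,0}$ depends only on the Cauchy data. We write $\mathring c=c(\mathring\rho,\mathring s)$ and $\mathring{\vs}=\mathring v-(\mathring v\cdot n)n$.

\begin{theorem}\label{thm:main}
Let $C_0$ be an initial cone and let $\mathring U$ be smooth Cauchy data inside $S_{0,0}$. Let $f$ be a smooth function and $X$ a smooth horizontal vector field on $C_0$. Assume {\rm(A0)} and {\rm(A1)}.
\begin{itemize}
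\item[1)] There are unique smooth data $(\rho,v,s)$ on $C_0$ such that $C_0$ is characteristic, $s=f$, $\vs=X$, the constraint \eqref{eq:constraint} holds, and $\rho=\mathring\rho$ on $S_{0,0}$.
\item[2)] These data extend to a formal solution $U$ with $\p_z^k\rho=\p_z^k\mathring\rho$ on $S_{0,0}$ for all $k\geqslant 0$. All derivatives of $U$ on $C_0$ are uniquely determined. In particular, they are the derivatives of any smooth solution which attains the Cauchy data and for which $C_0$ is characteristic with $s=f$ and $\vs=X$.
\item[3)] $U$ agrees with $\mathring U$ to all orders on $S_{0,0}$ if and only if, on $S_{0,0}$ and for all $j\geqslant0$,
\begin{equation}\label{eq:compat}
L^jf=L^j\mathring s,\qquad L^jX=L^j\mathring{\vs},\qquad L^jV=L^j(\mathring v\cdot n+\mathring c).
\end{equation}
\end{itemize}
\end{theorem}

Part 1) follows from Section \ref{sec:zero}. Its conditions are equivalent to \eqref{eq:alg0} and the initial value problem for \eqref{eq:ODE0}. The solution provided by (A0) is unique and smooth in $(t,\vartheta)$, because the ODE is regular along it. Parts 2) and 3) are proved in Section \ref{sec:jets}.

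\begin{remark}[The assumptions are those of \cite{WYY}]
In \cite[Section 2.6.3]{WYY} the unknown is the Riemann invariant $\underline w=\frac12\big(\int\rho^{-1}c\,d\rho+V-c\big)$, whose derivative in $\rho$ is $(c-\rho\,\p_\rho c)/(2\rho)$. It is assumed there that the state can be recovered smoothly from $\underline w$, and that the ODE can be solved on $[0,T]$ without vacuum. This is (A0). Assumption (A1) is made in \cite[Remark 3.4]{WYY}, for $\widehat T\rho=-\rho_1$.\footnote{The two Riccati equations coincide. Each expresses $L\rho_1$, for every formal solution, as a polynomial in $\rho_1$ with coefficients fixed by $U_0$. The recursion of Section \ref{sec:jets}, started from any sphere $S_{t,0}$, gives local formal solutions with arbitrary $\rho_1$ on that sphere.} By Lemma \ref{lem:key}, it is also necessary for part 2).
\end{remark}

\begin{remark}[The compatibility conditions]
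Theorem 2.8 of \cite{WYY} assumes the first two conditions in \eqref{eq:compat} for all $j$, and the third for $j=0$. Its conclusions are contained in parts 1) and 2), which need none of these conditions.

The rough version \cite[Theorem 1.1]{WYY} also mentions agreement to all orders on $S_{0,0}$. For that, the third condition is needed for every $j$, and it does not follow from the others. Take a constant state at rest, $f=\mathring s$, $X=0$ and $C_0=\{|x|=1+\mathring c\,t+t^2\}$. The conditions of \cite{WYY} hold. But \eqref{eq:char} forces $L(v\cdot n+c)=LV=2$, while this derivative is zero for the constant state.
\end{remark}

\section{Determine the jets along $C_0$}\label{sec:jets}

\subsection{Known terms and affine terms}\label{sec:known}

Let $U$ be smooth near $C_0$ with $W_0=0$, and fix $k\geqslant1$. A quantity on $C_0$ is \emph{known} if it is a fixed smooth expression in the point of $C_0$, in $U_0,\dots,U_{k-1}$, and in finitely many of their derivatives along $C_0$. It is \emph{affine} if it is a known quantity plus a linear combination, with known coefficients, of the undifferentiated components of $U_k$.

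Let $\phi$ be a smooth function of $(t,x,U)$, such as $s$, $p$, $\rho c$, or a component of $v$ or $W$. By the chain rule, $\phi_j$ is known for $j<k$ and $\phi_k$ is affine. For instance,
\begin{equation}\label{eq:pk}
p_k=c^2\rho_k+(\p_sp)\,s_k+\text{known}.
\end{equation}
The operator $\ns$ has fixed coefficients and contains no $\p_z$. So $(\ns\phi)_j$ is known for $j<k$, and $(\ns\phi)_k=\ns\phi_k+\text{known}$. Since $\nabla=n\,\p_z+\ns$, it follows that
\begin{equation}\label{eq:grad}
(\nabla\phi)_j\ \text{ is known for }j<k-1,\qquad (\nabla\phi)_{k-1}=\phi_k\,n+\text{known}.
\end{equation}
Finally, \eqref{eq:D} and the Leibniz rule give
\begin{equation}\label{eq:Leibniz}
(D\phi)_j=L\phi_j+\sum_{i=1}^j\binom ji\,W_i\cdot(\nabla\phi)_{j-i},
\end{equation}
where the term $i=0$ is absent because $W_0=0$. For $j<k$ every term is known. For $j=k$ both factors in the sum are affine; the first is known unless $i=k$, and the second is known unless $i=1$. Both exceptions occur together only if $k=1$. With the Kronecker symbol $\delta_{k1}$, we obtain
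\begin{equation}\label{eq:Dk}
(D\phi)_j\ \text{ is known for }j<k,\qquad (D\phi)_k=L\phi_k+\delta_{k1}\,(n\cdot W_1)\,\phi_1+\text{affine}.
\end{equation}

\subsection{Determine the terms of order $k$}

\begin{lemma}\label{lem:key}
Let $W_0=0$ and $k\geqslant1$. There are known quantities $\sigma_k,Y_k,\alpha_k,\beta_k$ such that the system
\[
E^s_{k-1}=0,\qquad E^v_{k-1}=0,\qquad E^p_k=0
\]
is equivalent to
\begin{gather}
s_k=\sigma_k,\qquad v_k=\frac c\rho\,\rho_k\,n+Y_k,\label{eq:algk}\\
L\rho_k+\delta_{k1}\Big(\frac c\rho+\p_\rho c\Big)\rho_k^2+\alpha_k\rho_k+\beta_k=0 .\label{eq:ODEk}
\end{gather}
\end{lemma}

\begin{proof}
Apply $\p_z^{k-1}$ to the first two lines of \eqref{eq:E}. By \eqref{eq:grad} and \eqref{eq:Dk},
\[
E^s_{k-1}=-c\,s_k+\text{known},\qquad E^v_{k-1}=-c\,v_k+\rho^{-1}p_k\,n+\text{known}.
\]
By \eqref{eq:pk} and $c>0$, the vanishing of these two quantities is equivalent to \eqref{eq:algk}, for suitable known $\sigma_k$ and $Y_k$.

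Now apply $\p_z^k$ to the third line of \eqref{eq:E}. If some derivative falls on $\rho c$ or $\rho c^2$, the other factor is $n\cdot(Dv)_j$ or $(\ns\cdot v)_j$ with $j<k$. This factor is known, so the term is affine. By \eqref{eq:Dk} the remaining terms give
\begin{equation}\label{eq:Epk}
E^p_k=Lp_k+\rho c\,n\cdot Lv_k+\rho c^2\,\ns\cdot v_k+\delta_{k1}\,(n\cdot W_1)\,(p_1+\rho c\,n\cdot v_1)+\text{affine}.
\end{equation}
Assume \eqref{eq:algk}. Then every affine quantity has the form $\text{known}\cdot\rho_k+\text{known}$, and $p_k=c^2\rho_k+\text{known}$. Hence
\[
Lp_k=c^2L\rho_k+\text{affine},\qquad \rho c\,n\cdot Lv_k=c^2L\rho_k+\text{affine}.
\]
By \eqref{eq:div}, the term $\ns\cdot v_k=(c/\rho)H\rho_k+\ns\cdot Y_k$ is affine. If $k=1$, then $W_1=v_1+c_1n-Ln$, so
\[
n\cdot W_1=\Big(\frac c\rho+\p_\rho c\Big)\rho_1+\text{known},\qquad p_1+\rho c\,n\cdot v_1=2c^2\rho_1+\text{known}.
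\]
Substituting in \eqref{eq:Epk} shows that $E^p_k/(2c^2)$ is the left side of \eqref{eq:ODEk}, for suitable known $\alpha_k$ and $\beta_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 2)]
Let $U_0$ be the data of part 1). Any smooth extension $U$ has $W_0=0$ and $E^p_0=0$. Each remaining equation of Lemma \ref{lem:form} appears in Lemma \ref{lem:key} for exactly one $k$. So $U$ is a formal solution if and only if \eqref{eq:algk} and \eqref{eq:ODEk} hold for all $k\geqslant1$.

These equations, with $\rho_k=\p_z^k\mathring\rho$ on $S_{0,0}$, have exactly one sequence of smooth solutions. Indeed, once $U_0,\dots,U_{k-1}$ are found, \eqref{eq:ODEk} is an ODE in $t$ whose coefficients are smooth in $(t,\vartheta)$. It can be solved on $[0,T]$: by (A1) if $k=1$, and by linearity if $k\geqslant2$. Its solution $\rho_k$ is unique and smooth, and \eqref{eq:algk} gives $v_k$ and $s_k$.

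This proves that the derivatives on $C_0$ are unique. Borel's lemma provides a smooth $U$ with these $U_k$. It has $\rho>0$ near $C_0$, and it is a formal solution.
\end{proof}

\subsection{Match the jets on $S_{0,0}$}

\begin{proof}[Proof of Theorem \ref{thm:main}, part 3)]
On $C_0$ we have $s=f$, $\vs=X$ and $v\cdot n+c=V$, so \eqref{eq:compat} is necessary.

Conversely, assume \eqref{eq:compat}. For functions on $C_0$, write $\phi\sim\psi$ if $L^j\phi=L^j\psi$ on $S_{0,0}$ for all $j\geqslant0$. This relation is preserved by smooth compositions and by differentiation along $C_0$. We use one fact about ODEs. If $L\phi\sim F(t,\vartheta,\phi)$ and $L\psi\sim F(t,\vartheta,\psi)$ with $F$ smooth, and if $\phi=\psi$ on $S_{0,0}$, then $\phi\sim\psi$. This follows by applying $L^j$ and using induction on $j$.

Let $\mathring W$ and $\mathring E$ be the quantities \eqref{eq:D} and \eqref{eq:E} formed with $\mathring U$. Then \eqref{eq:compat} says that $\mathring s_0\sim f$ and $\mathring W_0\sim0$. Also $\mathring E_k\sim0$ for all $k$, since $\mathring U$ solves \eqref{eq:Euler} to infinite order on $S_{0,0}$. In deriving \eqref{eq:alg0}, \eqref{eq:ODE0}, \eqref{eq:algk} and \eqref{eq:ODEk}, we discarded only smooth multiples of $s_0-f$, $W_0$, the $E_k$, and their derivatives along $C_0$. So $\mathring U$ satisfies these four equations with $\sim$ in place of $=$.

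The fact about ODEs, applied to \eqref{eq:ODE0}, gives $\mathring\rho_0\sim\rho_0$. Then \eqref{eq:alg0} gives $\mathring U_0\sim U_0$. Suppose that $\mathring U_j\sim U_j$ for $j<k$. Then $\sigma_k,Y_k,\alpha_k,\beta_k$ are the same for $\mathring U$ and $U$ up to $\sim$. Since $\mathring\rho_k=\rho_k$ on $S_{0,0}$, equation \eqref{eq:ODEk} gives $\mathring\rho_k\sim\rho_k$, and \eqref{eq:algk} gives $\mathring U_k\sim U_k$. By induction, all derivatives of $U-\mathring U$ vanish on $S_{0,0}$.
\end{proof}

Theorem \ref{thm:main} is now proved.

\begin{remark}[The acoustical foliation]
The jets of the acoustical coordinates, which \cite{WYY} computes along the way, can be recovered afterwards. Let $u$ solve the eikonal equation $Bu=c|\nabla u|$, with $u=0$ and $\p_zu<0$ on $C_0$. Then
\[
Du=c\,(|\nabla u|+\p_zu)=\frac{c\,|\ns u|^2}{|\nabla u|-\p_zu}.
\]
Since $\ns u=0$ on $C_0$, formula \eqref{eq:Leibniz} expresses $Lu_k+k\,(n\cdot W_1)\,u_k$ through $u_1,\dots,u_{k-1}$ and the jet of $U$. These linear ODEs determine every $u_k$ from $u|_{\Sigma_0}$. The first one is homogeneous, so the inverse density $\kappa=-1/u_1$ stays positive and finite on $C_0$. The ray field $B-c|\nabla u|^{-1}\nabla u\cdot\nabla$ equals $L$ on $C_0$. The same Leibniz formula therefore gives linear ODEs for the jets of the angular coordinates that it transports.
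\end{remark}

\end{document}
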